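\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RRR}{\mathbb R}
\newcommand{\ZZZ}{\mathbb Z}

\newcommand{\rotation}{$X$ consists of $n\ge 1$ pairwise disjoint circles, $f$ permutes
them cyclically, and the restrictions of $f^n$ to these circles are all topologically
conjugate to one irrational rotation}

\newcommand{\theoremA}{
\begin{thmA}[\textbf{Minimal maps}]
If $f$ is a minimal selfmap of a compact metrizable space $X$ having a free interval,
then \rotation.
\end{thmA}}

\newcommand{\theoremB}{
\begin{thmB}[\textbf{Trichotomy for minimal sets}]
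Let $f$ be a selfmap of a compact metrizable space $X$, and let $M$ be a minimal set of
$f$ meeting a free interval $J$ of $X$. Then $M$ is of precisely one of these types:
\begin{enumerate}
\item[(1)] a finite set;
\item[(2)] a cantoroid which is nowhere dense in $X$;
\item[(3)] a union of finitely many pairwise disjoint circles.
\end{enumerate}
\end{thmB}}

\newcommand{\theoremC}{
\begin{thmC}[\textbf{Dichotomy for transitive maps}]
A transitive selfmap $f$ of a compact metrizable space $X$ having a free interval
satisfies precisely one of these conditions:
\begin{enumerate}
\item[(1)] $f$ is relatively strongly mixing and non-invertible, its topological entropy
is positive, and its periodic points are dense in $X$;
\item[(2)] \rotation.
\end{enumerate}
\end{thmC}}

\begin{document}

\title[Transitive maps on spaces with a free interval]
{Transitive maps on spaces with a free interval:\\ a short proof of the dichotomy}
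\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirb\'ak, Snoha and \v Spitalsk\'y proved that a transitive map on a compact metrizable
space with a free interval is either an irrational rotation of a cycle of circles, or is
relatively strongly mixing and non-invertible, with positive entropy and dense periodic
points. We give a short, self-contained proof of the whole theorem. It rests on one
alternative: either some arc is covered by each of its subarcs, or a sequence of iterates
converges to the identity. Their classification of minimal maps follows at once, and we
also recover their trichotomy for minimal sets.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{S:introduction}

In dimension one, topological transitivity is a strong assumption. By the work of Blokh
\cite{Blo84}, a transitive graph map is chaotic in several senses unless it is essentially
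an irrational rotation; see \cite{ALM} for the general theory. Dirb\'ak, Snoha and
\v Spitalsk\'y \cite{DSS} discovered that much of this remains true when just one open
piece of the space is one-dimensional.

\begin{definition}
An open subset of a space $X$ which is homeomorphic to $\RRR$ is called a
\emph{free interval} of $X$.
\end{definition}

The purpose of this paper is to reprove the three main results of \cite{DSS}. We keep
their labels. All maps are continuous, and the dynamical terms are explained in
Section~\ref{S:preliminaries}. The first two results concern minimality.

\theoremA

A \emph{cantoroid} is a compact metrizable space which has no isolated points and whose
one-point components form a dense set.

\theoremB

The central result is the third one, which contains Theorem~A.

\theoremC

We know of two earlier approaches to Theorem~C. Both separate minimal maps from
non-minimal ones.

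\begin{itemize}
\item In \cite{DSS} the minimal case is settled by means of the theory of non-invertible
minimal maps \cite{KST} and a study of maximal free intervals. In the non-minimal case,
dense periodicity comes from Kinoshita's theorem on intransitive points \cite{Kin}, a
periodic-recurrent property of free intervals, and a theorem of \cite{AKLS}. Banks' theory
of periodic decompositions \cite{B} then produces a weakly mixing iterate on a part of the
space, and strong mixing is obtained from \cite{HKO11}.
\item Kwietniak and Wierzbowski \cite{KW} shortened the non-minimal case considerably, by
direct proofs of dense periodicity and of the passage from weak to strong mixing and
positive entropy. Their argument uses Kinoshita's theorem, Banks' theory, Furstenberg's
theorem on products of weakly mixing maps, and the lemma of \cite{DSS} that provides a
terminal decomposition. For the minimal case they refer to \cite{DSS}.
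\end{itemize}

The proof given here needs none of these results, because it divides the cases differently.
Call an arc $I$ in the free interval \emph{exact} if each of its subarcs covers $I$ under
some iterate. If there is no exact arc, then a sequence of iterates tends to the identity.
So $f$ is a homeomorphism, $X$ is a one-dimensional manifold, and (2) holds. If there is
an exact arc, then all four properties in (1), together with the periodic decomposition,
can be read off from it. Apart from textbook facts such as the Baire theorem, we use only
the classification of compact one-dimensional manifolds and Poincar\'e's theorem on circle
homeomorphisms.

Several ingredients are borrowed. The covering relation is standard; see \cite{ARR} and
\cite{KW}. Exact arcs are relatives of the universal arcs constructed by Hara\'nczyk,
Kwietniak and Oprocha \cite{HKO14} for graph maps already known to be mixing.
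Lemma~\ref{L:rigid} localizes the argument of Glasner and Weiss \cite{GW} (see also
\cite{AAB}) showing that a transitive system which is not sensitive is uniformly rigid.
The compactness step in Proposition~\ref{P:rotation} is familiar from proofs of
Kinoshita's theorem. The decomposition in Proposition~\ref{P:chaos} imitates the cyclic
classes of a Markov chain, and the semigroup of self-covering times is also used to prove
mixing in \cite{KW}. The contribution of this paper is the alternative described above and
the observation that it yields both halves of Theorem~C.

Section~\ref{S:preliminaries} fixes the terminology and collects elementary facts about
coverings. Maps without an exact arc are treated in Section~\ref{S:rigidity}. Maps with an
exact arc are treated in Section~\ref{S:mixing}, where the proof of Theorem~C is completed.
Theorems~A and~B are deduced in Section~\ref{S:minimality}.

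%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{S:preliminaries}

Throughout, $X$ is a compact space with a fixed compatible metric, $f:X\to X$ is a map,
and $J$ is a free interval of $X$, which we identify with $\RRR$. The word \emph{arc}
always means an interval $[a,b]\subseteq J$ with $a<b$. An arc is closed in $X$, and its
interior in $X$ is $(a,b)$.

A set $A$ is \emph{invariant} if $f(A)\subseteq A$. The map $f$ is \emph{minimal} if all
forward orbits are dense, and a \emph{minimal set} is a nonempty closed invariant set on
which $f$ is minimal. The map is \emph{transitive} if for all nonempty open sets $U,V$ we
have $f^n(U)\cap V\ne\emptyset$ for some $n\ge1$, and \emph{strongly mixing} if we have
this for all large $n$. Its topological entropy is denoted by $h(f)$.

Following \cite{B}, a \emph{regular periodic decomposition} is a cover of $X$ by sets
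$D_i$, $i\in\ZZZ/m\ZZZ$, such that each $D_i$ is the closure of its interior,
$f(D_i)\subseteq D_{i+1}$, and $D_i\cap D_j$ is nowhere dense for $i\ne j$. The map $f$ is
\emph{relatively strongly mixing} if it has such a decomposition with all the maps
$f^m|_{D_i}$ strongly mixing.

Suppose that $f$ is transitive, and let $T$ be the set of points whose orbits visit every
nonempty open set infinitely often. For $V$ nonempty and open, the sets $f^{-N}(V)$ are
nonempty and open, so the open sets $\bigcup_{n>N}f^{-n}(V)$ are dense. By the Baire
theorem, $T$ is \emph{dense}. Clearly $T$ is invariant, and $X$ is the only closed
invariant set meeting $T$. In particular $f(X)=X$, and
\begin{equation}\label{E:full}
\text{a closed invariant set containing an arc is equal to $X$.}
\end{equation}

We quote two classical theorems.

\begin{lemma}[see \cite{Gale}]\label{L:manifold}
A compact metrizable space covered by free intervals is a union of finitely many pairwise
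disjoint circles.
\end{lemma}

\begin{lemma}[Poincar\'e, see {\cite[Section~11.2]{KH}}]\label{L:poincare}
A circle homeomorphism with a dense forward orbit is topologically conjugate to an
irrational rotation.
\end{lemma}

\begin{definition}
An arc $K$ \emph{covers} an arc $L$, written $K\to L$, if
$L\subseteq f^n(K')\subseteq J$ for some arc $K'\subseteq K$ and some $n\ge 1$.
An arc $I$ is \emph{exact} if $K\to I$ for every arc $K\subseteq I$.
\end{definition}

Note that an arc which covers $L$ also covers every subarc of $L$.

\begin{lemma}\label{L:cover}
Let $K,L,L'$ be arcs.
\begin{enumerate}
\item[(a)] If $K\to L$ and $L\to L'$, then $K\to L'$.
\item[(b)] If $K\to K$, then $K$ contains a periodic point.
\item[(c)] Let $a<y<b$ and $n\ge1$. If $y\in f^n(K)\not\subseteq(a,b)$, then one of the
arcs $[a,y]$, $[y,b]$ is contained in $f^n(K)$ and is covered by $K$.
\end{enumerate}
\end{lemma}

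\begin{proof}
(a) Let $L\subseteq f^n(K')\subseteq J$ and $L'\subseteq f^p([c,d])\subseteq J$, where
$K'\subseteq K$ and $[c,d]\subseteq L$. Take two points of $K'$ which $f^n$ sends to $c$
and $d$ and which are as close together as possible. The arc $K''$ between them satisfies
$f^n(K'')=[c,d]$, so $L'\subseteq f^{n+p}(K'')\subseteq J$.

(b) If $K'\subseteq K\subseteq f^n(K')\subseteq J$, then the real function $f^n(x)-x$ takes
both a nonpositive and a nonnegative value on $K'$, so it has a zero.

(c) Start at a point of $K$ which $f^n$ sends to $y$, move along $K$ towards a point sent
outside $(a,b)$, and stop as soon as the image leaves the open set $(a,b)$. The arc $K'$
just traversed is mapped into the closed set $[a,b]$. Its image is connected and contains
$y$ and one of $a,b$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transitivity and rigidity}\label{S:rigidity}

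This section deals with maps having no exact arc. We first show that such a map has arcs
whose images stay as short as we like while they pass through a given compact part of $J$.

\begin{lemma}\label{L:none}
If there is no exact arc, then for any arcs $L_1,\dots,L_s$ there is an arc which covers
none of them.
\end{lemma}

\begin{proof}
We use induction, the case $s=0$ being trivial. Let $K$ cover none of $L_1,\dots,L_{s-1}$.
If $K$ does not cover $L_s$, we are done. Otherwise, as $L_s$ is not exact, choose an arc
$K'\subseteq L_s$ which does not cover $L_s$. Since $K\to K'$, Lemma~\ref{L:cover}(a) shows
that $K'$ covers none of $L_1,\dots,L_{s-1}$ either.
\end{proof}

\begin{lemma}\label{L:rigid}
If $f$ is transitive and has no exact arc, then there are integers $r_k\ge1$ such that
$\lim_{k\to\infty}f^{r_k}(x)=x$ for every $x\in J$.
\end{lemma}

\begin{proof}
Fix $k\ge1$. Divide $[-k-2,k+2]$ into arcs of length $1/k$ and let $K$ be an arc covering
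none of them. Choose $t\in T\cap K$ and $r_k\ge1$ with $f^{r_k}(t)\in K$.

Consider a point $y=f^n(t)$, $n\ge 1$, which lies in $[-k,k]$. Each of the arcs $[y-2/k,y]$
and $[y,y+2/k]$ contains an arc of the division, so $K$ covers neither. By
Lemma~\ref{L:cover}(c),
$$
f^{r_k}(y)=f^n\bigl(f^{r_k}(t)\bigr)\in f^n(K)\subseteq(y-2/k,\,y+2/k).
$$
Such points $y$ are dense in $[-k,k]$, and $[-k-2,k+2]$ is closed in $X$. By continuity,
$f^{r_k}(x)\in[x-2/k,x+2/k]$ for all $x\in[-k,k]$.
\end{proof}

\begin{proposition}\label{P:rotation}
A transitive map with no exact arc satisfies condition {\rm(2)} of Theorem~C.
\end{proposition}

\begin{proof}
Let $r_k$ be as in Lemma~\ref{L:rigid} and let $A=[a,b]$ be an arc with $a,b\in T$. Every
point of $A$ enters $(a,b)$ at some positive time: the end points because they lie in $T$,
and the other points by Lemma~\ref{L:rigid}. By compactness, these times can be bounded by
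some $N$. Hence $f^N(A)$ lies in the closed set $A\cup f(A)\cup\dots\cup f^{N-1}(A)$, which
is therefore invariant. By \eqref{E:full},
\begin{equation}\label{E:tower}
X=A\cup f(A)\cup\dots\cup f^{N-1}(A).
\end{equation}
Writing $z\in X$ as $f^j(x)$ with $x\in A$, we get $f^{r_k}(z)=f^j(f^{r_k}(x))\to z$. Since
$r_k\ge1$, this shows that $z$ is determined by $f(z)$. So the surjection $f$ is a
homeomorphism.

The sets $f^j(J)$ are thus free intervals, and they cover $X$ by \eqref{E:tower}. By
Lemma~\ref{L:manifold}, $X$ consists of finitely many disjoint circles, say $n$ of them.
They are permuted by $f$, and transitivity makes the permutation cyclic. A point of $T$
then has a dense $f^n$-orbit in its own circle, so Lemma~\ref{L:poincare} applies to $f^n$
there. Finally, $f$ conjugates the restriction of $f^n$ to any of the circles with its
restriction to the next one.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
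\section{Dense periodicity, entropy and mixing. Proof of Theorem~C}\label{S:mixing}

Now let $I$ be an exact arc. The set
$$
R=\{n\ge1:\ f^n(I)\supseteq I\}
$$
is nonempty and closed under addition. Hence it contains all large multiples of its
greatest common divisor, which we denote by $m$.

\begin{lemma}\label{L:period}
With this notation the following hold.
\begin{enumerate}
\item[(a)] If $K\subseteq I$ is an arc, then $f^{km}(K)\supseteq I$ for all large $k$.
\item[(b)] If $f^n(I)$ meets $\Int I$, then $m$ divides $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By exactness, $f^p(K)\supseteq I$ for some $p\ge1$. Then $p\in R$, so $m$ divides $p$,
and $f^{p+r}(K)\supseteq I$ for every $r\in R$.

(b) We may assume $n\ge1$. Let $y\in f^n(I)\cap\Int I$. The set $f^n(I)$ is not a
singleton, because some later image of $I$ contains $I$. So $f^n(I)\not\subseteq(a,b)$ for
some $a<y<b$ in $I$, and by Lemma~\ref{L:cover}(c) the set $f^n(I)$ contains a subarc
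of~$I$. By (a), $n+km\in R$ for large $k$, so $m$ divides $n$.
\end{proof}

\begin{proposition}\label{P:chaos}
A transitive map with an exact arc $I$ satisfies condition {\rm(1)} of Theorem~C.
\end{proposition}

\begin{proof}
\emph{Periodic points.} Each arc $K\subseteq I$ covers $I$, hence covers itself, and so
contains a periodic point by Lemma~\ref{L:cover}(b). The closure of the set of periodic
points is thus an invariant set containing $I$. By \eqref{E:full} it equals $X$.

\smallskip
\emph{Non-invertibility and entropy.} Take disjoint arcs $K_0,K_1\subseteq I$. By
Lemma~\ref{L:period}(a) there is $N\ge1$ with
$$
f^N(K_0)\cap f^N(K_1)\supseteq I\supseteq K_0\cup K_1 .
$$
So $f$ is not injective. Moreover, for every word $s_0\dots s_{\ell-1}$ of zeros and ones
there is a point $x$ with $f^{jN}(x)\in K_{s_j}$ for $0\le j<\ell$. These $2^\ell$ points
are $(\ell N,\varepsilon)$-separated for $0<\varepsilon<\dist(K_0,K_1)$, whence
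$h(f)\ge(\log2)/N$.

\smallskip
\emph{The decomposition.} For $i\in\ZZZ/m\ZZZ$ let $D_i$ be the closure of the union of
the sets $f^n(I)$ with $n\ge 0$ and $n\equiv i \pmod m$. Then $f(D_i)\subseteq D_{i+1}$, and
$\bigcup_iD_i=X$ by \eqref{E:full}. By Lemma~\ref{L:period}(b), the open set $\Int I$
misses every $D_i$ with $i\ne0$.

Let $t\in T$ and fix $n$ with $f^n(t)\in\Int I$. If $t\in D_i$, then $f^n(t)\in D_{i+n}$,
so $i\equiv-n \pmod m$. Thus $t$ lies in only one of the sets $D_i$. It lies in the
interior of this set, since the others are closed. Consequently, for $i\ne j$ the closed
set $D_i\cap D_j$ misses the dense set $T$ and is nowhere dense. Further, $T$ is invariant
and $T\cap I$ is dense in $I$, so $T\cap D_i$ is dense in $D_i$. As
$T\cap D_i\subseteq\Int D_i$, the set $D_i$ is the closure of its interior. Hence the sets
$D_i$ form a regular periodic decomposition.

\smallskip
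\emph{Mixing.} Let $U,V$ be nonempty relatively open subsets of $D_i$. There are
$p,q\equiv i \pmod m$ such that $f^p(I)$ meets $U$ and $f^q(I)$ meets $V$. Since $f^p$ maps
$I$ continuously into $D_i$, some arc $K\subseteq I$ has $f^p(K)\subseteq U$. By
Lemma~\ref{L:period}(a), for all large $k$,
$$
f^{km+q-p}(U)\supseteq f^{q}\bigl(f^{km}(K)\bigr)\supseteq f^q(I),
$$
and the last set meets $V$. As $m$ divides $q-p$, the map $f^m|_{D_i}$ is strongly mixing.
\end{proof}

\theoremC

\begin{proof}
Proposition~\ref{P:chaos} gives (1) if there is an exact arc, and
Proposition~\ref{P:rotation} gives (2) if there is none. The two conditions exclude each
other, since (2) implies that $f$ is invertible.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Minimal maps and minimal sets (proofs of Theorems~A and B)}\label{S:minimality}

\theoremA

\begin{proof}
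The map $f$ is transitive, and it has no periodic point because $X$ is infinite. So
condition (2) of Theorem~C holds.
\end{proof}

For Theorem~B we need one known property of minimal maps. We include its proof.

\begin{lemma}[\cite{KST}]\label{L:irreducible}
Let $g$ be a minimal selfmap of a compact metrizable space $M$. Then $g$ is onto, and
$g^n(F)\ne M$ for every closed set $F\ne M$ and every $n\ge0$.
\end{lemma}

\begin{proof}
The set $g(M)$ is closed and invariant, so it equals $M$. For the second claim it suffices,
by induction, to treat $n=1$. If $g(F)=M$, then every point has a preimage in $F$, so all
the compact sets $F\cap g^{-1}(F)\cap\dots\cap g^{-j}(F)$ are nonempty. A point of their
intersection has its whole orbit in $F$, which forces $F=M$.
\end{proof}

\theoremB

\begin{proof}
The three types are clearly distinct. Put $g=f|_M$. If $M\cap J$ contains an arc, then $M$
has a free interval, and Theorem~A applied to $g$ gives (3). So suppose that $M$ is
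infinite and that $M\cap J$ contains no arc; we prove (2). Every orbit of $g$ visits every
nonempty open subset of $M$ infinitely often, and no orbit is periodic. In particular, $M$
has no isolated point.

Assume that $M$ contains a nonempty open subset $U$ of $X$. Take $x\in M\cap J$ and $p<q$
with $f^p(x)\in U$ and $f^q(x)\in J$. Let $K$ be an arc with $x\in\Int K$, so short that
$f^p(K)\subseteq U$ and $f^q(K)\subseteq J$. Then $f^q(K)$ is a connected subset of
$M\cap J$, hence a point. Choosing $r\ge1$ with $f^r(x)\in K$, we get $f^{q+r}(x)=f^q(x)$,
a periodic point of $g$. This contradiction shows that $M$ is nowhere dense in $X$.

From now on we work in the topology of $M$. We claim that every nonempty open set $U$
contains a nonempty clopen set. After shrinking $U$, we have $g^n(U)\subseteq J$ for some
$n$. By Lemma~\ref{L:irreducible}, the open set $W=M\setminus g^n(M\setminus U)$ is
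nonempty and $W\subseteq g^n(U)\subseteq J$. Since $J\setminus M$ is dense in $J$, there
are $a<b$ in $J\setminus M$ such that $C=M\cap[a,b]$ is a nonempty subset of $W$. The set
$C$ is clopen, so $g^{-n}(C)$ is a nonempty clopen subset of $U$. This proves the claim.

Applying the claim repeatedly, we find in any nonempty open set a decreasing sequence of
nonempty clopen sets with diameters tending to $0$. Their intersection is a one-point
component of $M$. Such components are therefore dense, and $M$ is a cantoroid.
\end{proof}

\end{document}
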